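# Fair graph partitions below the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah and Viswanathan proved that every graph of maximum degree $\Delta$ has a balanced $k$-partition with envy $O(\sqrt{(\Delta/k)\ln(k\Delta)}+\ln(k\Delta))$ that lies in the $(k+\sqrt k,\,O(k^{3/2}\ln(k\Delta)))$-core. We replace every $\ln(k\Delta)$ in these bounds by $\ln k$. We then improve the exponent: when $k$ is a prime power, every $n$-vertex graph has a balanced $k$-partition with envy $O((n/k)^{2/5}\ln n)$. For fixed $k$ this holds together with the improved core guarantee. Finally, we construct graphs in which every bisection has envy $\Omega(n^{1/6})$.

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices and maximum degree $\Delta\ge1$, and let $2\le k\le n$. A partition $X=(X_1,\dots,X_k)$ is *balanced* if its part sizes differ by at most one. Write $u_i(S)=|N(i)\cap S|$, and let $u_i(X)$ be the number of neighbors of $i$ in its own part.

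The *envy* of $i$ is $\max_j u_i(X_j)-u_i(X)$, and the envy of $X$ is the largest envy of a vertex. A set $S$ is *$(\alpha,\beta)$-blocking* if $u_i(S)>\alpha u_i(X)+\beta$ for all $i\in S$. A balanced partition is in the *$(\alpha,\beta)$-core* if it has no such set of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. All constants in $O(\cdot)$ are absolute.

### Previous results

Li, Micha, Nikolov and Shah [1] introduced the problem. They obtained envy $O(\sqrt{(n/k)\ln k})$ and, with a different partition, the $(k,k-1)$-core. They asked whether envy $2$ is always achievable. (Their swap-based envy differs from ours by at most one.)

Shah and Viswanathan [2] obtained both guarantees at once. Their main theorem gives, in randomized polynomial time, a balanced partition with
$$
\text{envy } O\Big(\sqrt{\tfrac{\Delta}{k}\ln(k\Delta)}+\ln(k\Delta)\Big)
\quad\text{in the}\quad
\big(k+\sqrt k,\ O(k^{3/2}\ln(k\Delta))\big)\text{-core}.
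$$
Their main open question is whether these bounds, in particular $\widetilde O(\sqrt{\Delta/k})$, can be improved.

Since then, Guo, Fang and Lu have proved the Komlós conjecture [3] and made it algorithmic [4]. Standard halving arguments turn this into envy $O(\sqrt\Delta)$, which we regard as known.

For fixed $k$ and dense graphs, none of these bounds is below order $\sqrt n$. They all come from splitting every neighborhood almost evenly, and the Hadamard lower bound for discrepancy shows that this approach cannot do better.

### New results

**Theorem 1.** For every $G$ and $k$ there is a balanced $k$-partition with
$$
\text{envy } O\Big(\sqrt{\tfrac{\Delta}{k}\ln k}+\ln k\Big)
\quad\text{in the}\quad
\big(k+\sqrt k,\ O(k^{3/2}\ln k)\big)\text{-core}.
$$
A balanced partition with envy $O(\sqrt\Delta)$ in the $(k+\sqrt k,O(k^{5/2}))$-core can be found deterministically in polynomial time in the real-RAM model.

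**Theorem 2.** Let $k$ be a prime power, and put
$$
r=\Big(1+(n/k)^{3/10}(\Delta/k)^{1/10}\Big)\ln n\ \le\ 2(n/k)^{2/5}\ln n .
$$

(a) There is a balanced $k$-partition with envy $O(r)$ in the $(k,O(kr))$-core.

(b) There is a balanced $k$-partition with envy $O(k^{3/2}r)$ in the $(k+\sqrt k,O(k^{3/2}\ln k))$-core.

**Theorem 3.** For infinitely many $n$ there is an $n$-vertex graph in which every balanced $2$-partition has envy $\Omega(n^{1/6})$.

Thus, for every fixed prime power $k$, a single partition lies in the $(k+\sqrt k,O(1))$-core and has envy
$$
O\big(\min\{\sqrt\Delta,\ n^{3/10}\Delta^{1/10}\ln n\}\big).
$$
This is polynomially smaller than $\sqrt\Delta$ once $\Delta\ge n^{3/4+\varepsilon}$. Theorem 3 answers the question of [1] negatively, with any constant in place of $2$. The worst-case exponent for bisections therefore lies between $1/6$ and $2/5$.

Theorem 2 is an existence result, and the algorithm in Theorem 1 matches the existence bounds only for bounded $k$. We leave open whether Theorem 2 extends to all $k$, and whether envy $\Delta^{1/2-\varepsilon}$ is achievable independently of $n$.

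## 2. Proof of Theorem 1

We use the following result. A linear change of variables shows that it holds for any Euclidean norm.

**Fact A** ([3, Corollary 2.3]). *Let $K\subset\mathbb R^N$ be bounded, open and convex, with $K=-K$. Suppose a $C^1$ probability density $\rho$ vanishes outside $K$ and satisfies $\int|\langle y,\nabla\rho\rangle|\le\|y\|$ for all $y$. Then every finite list of vectors of norm at most $1/3$ has a signed sum in $K$.*

We verify its hypothesis through Fisher information, as in [5]; see also [6]. The next lemma weakens the Komlós column condition by an exponential factor.

**Lemma 4.** There is $c_0>0$ with the following property. Let $b_a\in\mathbb R^N\setminus\{0\}$ and $\lambda_a>0$, for finitely many $a$, satisfy
$$
\sum_a b_{ai}^2\lambda_a^{-2}\exp\big(-c_0\lambda_a^2/\|b_a\|_2^2\big)\le c_0
\qquad\text{for every } i.
$$
Then some $\varepsilon\in\{\pm1\}^N$ has $|\langle b_a,\varepsilon\rangle|\le\lambda_a$ for all $a$.

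*Proof.* Add the coordinate vectors to the list, with very large $\lambda_a$. The sums are then at most $2c_0$, and $K=\{x:|\langle b_a,x\rangle|<\lambda_a\ \forall a\}$ is bounded.

Let $\chi(t)=\big(1-(2|t|-1)_+^3\big)_+^3$. This function is even, log-concave and $C^2$. It is positive exactly on $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. With $\varphi=-\ln\chi$, the product $\chi\varphi''$ is bounded on $(-1,1)$. Let $x$ have density
$$
\rho(x)\propto e^{-\|x\|_2^2/50}\prod_a\chi(Y_a),\qquad Y_a=\langle b_a,x\rangle/\lambda_a .
$$
Since $\int\nabla^2\rho=0$, the Fisher information matrix is
$$
J:=\int_K\frac{\nabla\rho\,\nabla\rho^{\mathsf T}}{\rho}
=-\int_K\rho\,\nabla^2\ln\rho
=\frac1{25}I+\sum_a\lambda_a^{-2}\,\mathbb E[\varphi''(Y_a)]\,b_ab_a^{\mathsf T}.
$$

The density of $Y_a$ is proportional to $\chi(t)e^{-\kappa t^2}\omega(t)$. Here $\kappa=\lambda_a^2/(50\|b_a\|_2^2)$, and $\omega(t)$ is the integral of the remaining factors over the hyperplane $Y_a=t$. The function $\omega$ is even, and it is log-concave by Prékopa's theorem on marginals. Hence it is nonincreasing in $|t|$. Comparing the range $\frac12\le|t|<1$ with $|t|\le\frac14$ gives
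$$
\mathbb E\,\varphi''(Y_a)\le 2\|\chi\varphi''\|_\infty\,e^{-3\kappa/16}.
$$
So $J_{ii}\le1/9$ for all $i$ if $c_0$ is small enough.

By Cauchy–Schwarz, $\int|\langle y,\nabla\rho\rangle|\le\sqrt{y^{\mathsf T}Jy}$. Apply Fact A to the coordinate vectors, with the norm $\sqrt{y^{\mathsf T}Jy}$. ∎

To pass to $k$ parts we use bit-by-bit rounding [7] and recursive splitting [8].

**Lemma 5.** There is $c>0$ with the following property. Let sets $S_a\subseteq U$ and tolerances $\lambda_a\ge1$ satisfy
$$
\sum_{a:\,i\in S_a}\lambda_a^{-2}\exp\Big(-\frac{c\lambda_a^2}{|S_a|/k+\lambda_a}\Big)\le c
\qquad\text{for every } i\in U. \tag{1}
$$
Then $U$ has a balanced $k$-partition with $\big||S_a\cap X_j|-|S_a|/k\big|\le14\lambda_a$ for all $a,j$. If (1) holds without the exponential factors, the partition can be found in polynomial time.

*Proof.* Put $\mu_a=|S_a|/k$. Call $W\subseteq U$ *$q$-good* if
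$$
q\lfloor |U|/k\rfloor\le|W|\le q\lceil |U|/k\rceil
\quad\text{and}\quad
\big||S_a\cap W|-q\mu_a\big|\le14\sqrt q\,\lambda_a\ \text{ for all } a.
$$
The set $U$ is $k$-good. It suffices to split a $q$-good set $W$, for $q\ge2$, into a $\lfloor q/2\rfloor$-good set and a $\lceil q/2\rceil$-good set.

Let $p=\lfloor q/2\rfloor/q$. Choose $y\in[0,1]^W$ with dyadic entries, integer sum, and $\|y-p\mathbf 1\|_1<1$. Logarithmically many bits suffice.

Suppose all entries of $y$ are multiples of $2^{-l}$, where $l\ge1$. The number of odd multiples is even, so we can pair them. In each pair, add $\pm2^{-l}$ to one entry and $\mp2^{-l}$ to the other. The sum over $S_a$ changes by $2^{-l}\langle b_a,\varepsilon\rangle$, where $\varepsilon$ lists the chosen signs, $b_a$ has entries in $\{0,\pm1\}$, and
$$
\|b_a\|_2^2\le|S_a\cap W|\le14q(\mu_a+\lambda_a).
$$
If $c\le c_0/14$, Lemma 4 gives signs with $|\langle b_a,\varepsilon\rangle|\le\sqrt q\,\lambda_a$ for all $a$. Repeat with $l-1,\dots,1$.

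We obtain the indicator of a set $W_1$ with
$$
\big||W_1|-p|W|\big|<1,\qquad \big||S_a\cap W_1|-p|S_a\cap W|\big|\le2\sqrt q\,\lambda_a.
$$
The same holds for $W\setminus W_1$ with $1-p$. Since $14t+2\le14\sqrt t$ on $[\frac13,\frac23]$, both sets are good.

For the last assertion, replace Lemma 4 by [4, Theorem 1.1]. That theorem signs vectors of Euclidean norm at most $1$ to $\ell_\infty$-norm at most $8272$, deterministically and in polynomial real-RAM time. It suffices to take $c\le8272^{-2}$. ∎

**Proof of Theorem 1.** Let $C$ be a large constant. We apply Lemma 5 to two collections of sets, each contributing at most $c/2$ to (1).

*Sets for envy.* Take all neighborhoods, with tolerance $\lambda=C(\sqrt{(\Delta/k)\ln k}+\ln k)$. Each exponential factor in (1) is at most $1/k$, so the contribution is at most $\Delta/(k\lambda^2)\le c/2$. The resulting envy is at most $28\lambda$.

*Sets for the core.* Order $V$ by repeatedly deleting a vertex of maximum degree in the remaining graph. Let $N^+(i)$ be the set of neighbors of $i$ that come after $i$. Give this set tolerance $\lambda(|N^+(i)|)$, where
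$$
\lambda(m)=\frac{m}{28k^{3/2}}+\beta,\qquad \beta=C\sqrt k\ln k.
$$
We have $\lambda(m)^2/(m/k+\lambda(m))\ge\beta/(29\sqrt k)$, so each exponential factor is again at most $1/k$.

Fix a vertex $i'$, and let $i$ be the $m$-th last of its earlier neighbors. Just before $i$ was deleted, $i'$ had degree at least $m$. Hence $|N^+(i)|\ge m$. The contribution to (1) at $i'$ is therefore at most
$$
\frac1k\sum_{m\ge1}\lambda(m)^{-2}\le\frac1k\cdot\frac{28k^{3/2}}{\beta}\le\frac c2 .
$$

Now let $S$ be any nonempty set, let $i$ be its first vertex, and put $m=|N^+(i)|\ge u_i(S)$. Lemma 5 gives $u_i(X)\ge m/k-m/(2k^{3/2})-14\beta$. Since
$$
(k+\sqrt k)\Big(\frac1k-\frac1{2k^{3/2}}\Big)\ge1, \tag{2}
$$
we get $u_i(S)\le(k+\sqrt k)u_i(X)+28k\beta$. So $S$ is not $(k+\sqrt k,28k\beta)$-blocking.

For the algorithm, use tolerance $C\sqrt\Delta$ for the neighborhoods and take $\beta=Ck^{3/2}$. Then (1) holds without the exponential factors. ∎

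## 3. Proof of Theorem 2

We run an improvement process on a continuous family of fractional partitions. A Borsuk–Ulam theorem selects one run that is balanced after every improvement step. A potential argument shows that some step of this run moves very little mass, so its output has small envy. Between steps we make the family nearly integral, which keeps the final rounding error small. The scheme is inspired by Lusternik–Schnirelmann minimax theory.

### 3.1 Setup

Put $s=n/k$ and $L=\ln(2n)$, and let $A$ be the adjacency matrix. Label the parts, which we also call colors, by the elementary abelian group $\Gamma$ of order $k$. The fractional partitions form the polytope
$$
P=\Big\{x\in\mathbb R_{\ge0}^{V\times\Gamma}:\ \sum_jx_{ij}=1\text{ for all }i\Big\}.
$$
Write $x^j$ for column $j$, and define
$$
h_{ij}(x)=(Ax^j)_i,\qquad v_j(x)=\sum_ix_{ij}(1-x_{ij}),\qquad v(x)=\sum_jv_j(x).
$$
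Our potential, which is smooth near $P$, is
$$
\Phi(x)=\frac12\sum_j\langle x^j,Ax^j\rangle-3\sum_j\big(v_j(x)+1\big)^{3/2}.
$$

Let $\Omega_d$ be the join of $d+1$ copies of $\Gamma$. Explicitly, it consists of the nonnegative arrays $(\theta_{l\gamma})_{0\le l\le d,\,\gamma\in\Gamma}$ with total sum $1$ and at most one nonzero entry in each row. It is $d$-dimensional and $(d-1)$-connected.

The group $\Gamma$ acts on $\Omega_d$, $\mathbb R^{V\times\Gamma}$ and $\mathbb R^\Gamma$ by translating the $\Gamma$-index. A *family* is a continuous, semialgebraic, equivariant map $\Omega_d\to P$. A vector in $\mathbb R^\Gamma$ is *level* if all its coordinates are equal.

**Fact B** (Özaydin [9], Volovikov [10]). *If $d\ge m(k-1)$, then any $m$ continuous equivariant maps $\Omega_d\to\mathbb R^\Gamma$ are simultaneously level at some point.*

This is the only place where $k$ must be a prime power.

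**Fact C** (dependent rounding [11]). *If $y\in P$ has all column sums equal to $s$, there is a random balanced partition with $\Pr[i\in X_j]=y_{ij}$. For each fixed $j$, the indicators of the events $i\in X_j$ are negatively correlated, as are their complements. In particular, sums of these indicators, or of their complements, obey the usual Chernoff bounds.*

### 3.2 Making a family nearly integral

For $x\in P$, let $Z_x$ be the space of arrays with zero row sums that vanish wherever $x$ does.

**Lemma 6.** The Hessian $\nabla^2\Phi(x)$ is positive definite on a subspace of $Z_x$ of dimension at least $\frac38v(x)-k$.

*Proof.* For each vertex $i$, sample colors $a_i,b_i$ from the distribution $(x_{ij})_j$, all independently. If $a_i\ne b_i$, call $i$ *active* and say that it *uses* these two colors. The expected number of active vertices is $v$, and the expected number using color $j$ is $2v_j$.

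Discard an active vertex if one of its colors $j$ is used by more than $16v_j$ other vertices. Given its own colors, this has probability at most $1/4$ by Markov's inequality. So in some outcome the set $F$ of surviving active vertices has $|F|\ge\frac34v$. The set $F_j$ of survivors using $j$ satisfies $|F_j|\le16v_j+1$, and $\sum_j|F_j|=2|F|$.

The arrays $e_{ia_i}-e_{ib_i}$, for $i\in F$, span an $|F|$-dimensional subspace of $Z_x$. For $z$ in this subspace, $z^j$ is supported on $F_j$. The squared eigenvalues of the principal submatrix $A[F_j]$ sum to at most $|F_j|^2$. Hence at most $|F_j|/4$ eigenvalues are below $-2\sqrt{|F_j|}$.

For every $j$, require $z^j$ to be orthogonal to the corresponding eigenvectors, and require $\langle\nabla v_j(x),z\rangle=0$. These are at most $|F|/2+k$ linear conditions. Under them,
$$
z^{\mathsf T}\nabla^2\Phi(x)\,z
=\sum_j\Big(\langle z^j,Az^j\rangle+9\sqrt{v_j+1}\,\|z^j\|_2^2\Big)\ge\|z\|_2^2,
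$$
because $2\sqrt{|F_j|}\le8\sqrt{v_j+1}$. ∎

**Lemma 7.** For every family $x$ there is a family $x'$ such that, at every point of $\Omega_d$,
$$
\Phi(x')\ge\Phi(x)-1\qquad\text{and}\qquad v(x')\le3(d+k+4).
$$

*Proof.* Put $v_*=3(d+k+3)$ and $P_*=\{x\in P:v(x)\ge v_*\}$. We may assume that $P_*$ is nonempty.

*A continuous choice of direction.* For $x\in P$, define the symmetric operator
$$
(\Sigma_x\xi)_{ij}=x_{ij}\Big(\xi_{ij}-\sum_lx_{il}\xi_{il}\Big).
$$
Its range is $Z_x$ and its norm is at most $1$. Also, $x+\Sigma_x\xi\in P$ whenever $\|\xi\|_2\le\frac12$.

By Lemma 6, $H_x=\Sigma_x\nabla^2\Phi(x)\Sigma_x$ has at least $d+3$ positive eigenvalues for $x\in P_*$. By compactness, its $(d+3)$-rd largest eigenvalue exceeds some $\mu>0$ throughout $P_*$. For a parameter $K>0$, put
$$
\alpha_x=\Sigma_x\nabla\Phi(x),\qquad \beta_x=\Sigma_x\nabla v(x),\qquad
M_x=H_x-\mu I-K(\alpha_x\alpha_x^{\mathsf T}+\beta_x\beta_x^{\mathsf T}).
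$$
Let $M_x^+$ be obtained from $M_x$ by replacing its negative eigenvalues by zero. It depends continuously, semialgebraically and equivariantly on $x$. On $P_*$ it has rank at least $d+1$.

For $\eta=(\eta_0,\dots,\eta_d)\in(\mathbb R^{V\times\Gamma})^{d+1}$, define the equivariant map
$$
g_\eta(\theta)=\sum_{l,\gamma}\theta_{l\gamma}\,(\gamma\cdot\eta_l).
$$
For fixed $\theta$, the linear map $\eta\mapsto g_\eta(\theta)$ is onto, because some row of $\theta$ has exactly one nonzero entry. Consider the semialgebraic set
$$
\{(\theta,\eta):\ x(\theta)\in P_*,\ M^+_{x(\theta)}\,g_\eta(\theta)=0\}.
$$
Its fiber over each $\theta$ has codimension at least $d+1$, while $\dim\Omega_d=d$. Its dimension is therefore smaller than that of the $\eta$-space, and some $\eta$ lies outside its projection.

Fix such an $\eta$. Wherever $x(\theta)\in P_*$, let $\xi(\theta)$ be the unit vector in the direction of $M^+_{x(\theta)}g_\eta(\theta)$. Then $\xi^{\mathsf T}M_x\xi>0$. Given $\varepsilon>0$, take $K\ge\varepsilon^{-2}\max_P\|H_x\|$. The vector $z=\Sigma_x\xi$ then satisfies
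$$
z^{\mathsf T}\nabla^2\Phi(x)z>\mu,\qquad
|\langle\nabla\Phi(x),z\rangle|\le\varepsilon,\qquad
|\langle\nabla v(x),z\rangle|\le\varepsilon .
$$

*One step.* The Hessian of $\Phi$ is bounded and uniformly continuous on $P$. So there are $c_1>0$ and $\tau_0\in(0,\frac12]$, independent of $\varepsilon$ and of the family, such that $\|z\|_2^2\ge c_1$ and $\tau\mapsto\Phi(x+\tau z)$ is convex on $[0,\tau_0]$. On this interval,
$$
\Phi(x+\tau z)\ge\Phi(x)-\varepsilon,\qquad v(x+\tau z)\le v(x)+\varepsilon-c_1\tau^2 .
$$
Where $x\in P_*$, replace $x$ by $x+\tau z$ with $\tau=\tau_0\min\{1,v(x)-v_*\}$. Elsewhere leave $x$ unchanged. Since $\tau=0$ when $v=v_*$, the result is again a family.

*Iteration.* Perform $N>2n/(c_1\tau_0^2)$ such steps with $\varepsilon=1/N$. In total, $\Phi$ falls by at most $1$. While $v\ge v_*+1$, each step decreases $v$ by at least $c_1\tau_0^2/2$. Since $0\le v\le n$, at every $\theta$ the value of $v$ is below $v_*+1$ at some stage. After that it rises by at most $N\varepsilon=1$. ∎

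### 3.3 Equations that keep the potential small

**Lemma 8.** For every integer $T\ge200L$ there are $T$ continuous equivariant maps $P\to\mathbb R^\Gamma$ with the following property. If they are all level at $x$, and all column sums of $x$ equal $s$, then
$$
B:=\max_{i,j}\Big|\sqrt{h_{ij}(x)}-\sqrt{\deg(i)/k}\Big|=O\big(L^2\sqrt{s/T}\big).
$$

*Proof.* For $y\in\mathbb R^V_{\ge0}$, define a vector $\phi(y)$ with $2n$ coordinates by
$$
\phi(y)_{(i,\sigma)}=\sigma\Big(\sqrt{(Ay)_i}-\sqrt{\deg(i)/k}\Big),\qquad \sigma=\pm1 .
$$

*A small net.* We use Maurey's sampling argument. Put $M=\lfloor T/(100L)\rfloor$. Given $y$ with sum $s$, sample $M$ vertices independently from $y/s$. Let $\tilde y$ be $s/M$ times the vector of counts.

By the Chernoff bounds, a binomial variable $Y$ satisfies $|\sqrt Y-\sqrt{\mathbb EY}|=O(\sqrt L)$ with probability greater than $1-1/n$. Each $(M/s)(A\tilde y)_i$ is binomial. So some outcome has $\|\phi(y)-\phi(\tilde y)\|_\infty\le\delta$, where
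$$
\delta=O\big(\sqrt{sL/M}\big)=O\big(L\sqrt{s/T}\big).
$$
Thus a set $\mathcal N$ of at most $n^M$ vectors approximates every such $\phi(y)$ to within $\delta$.

*The maps.* Let $g$ have $2n$ independent exponential coordinates of mean $8\delta$. Put $F_g(\psi)=\max_a(\psi_a+g_a)$, and let $a^*(\psi)$ be the almost surely unique maximizer. Call an ordered pair $(\psi,\psi')\in\mathcal N^2$ *far* if
$$
\Pr\big[\psi'_{a^*(\psi)}<\psi_{a^*(\psi)}-2\delta\big]\ge1/20 .
$$

Condition on $a^*(\psi)=a$ and on all coordinates of $g$ other than $g_a$. By memorylessness, $g_a$ has conditional density at most $1/(8\delta)$. Suppose $\psi'_a<\psi_a-2\delta$. Then the event $|F_g(\psi)-F_g(\psi')|\le2\delta$ forces the maximum for $\psi'$ to be attained away from $a$. It therefore confines $g_a$ to an interval of length $4\delta$, and has conditional probability at most $1/2$.

Consequently, a far pair satisfies $|F_g(\psi)-F_g(\psi')|>2\delta$ with probability at least $1/40$. Since $n^{2M}e^{-T/40}<1$, there are $g^1,\dots,g^T$ such that every far pair satisfies this inequality for some $g^t$. Our maps are
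$$
x\longmapsto\big(F_{g^t}(\phi(x^j))\big)_{j\in\Gamma},\qquad t=1,\dots,T .
$$

*The bound.* Let $x$ satisfy the hypotheses, and choose $\psi^j\in\mathcal N$ within $\delta$ of $\phi(x^j)$. Each $F_g$ is $1$-Lipschitz in $\ell_\infty$, so no pair $(\psi^j,\psi^l)$ is far.

Let color $j$ attain $B$, and put $a^*=a^*(\psi^j)$ for a fresh random $g$. With probability at least $19/20$, all coordinates of $g$ are at most $8\delta\ln(40n)$. Hence for each color $l$, with probability at least $9/10$,
$$
\phi(x^l)_{a^*}\ge B-4\delta-8\delta\ln(40n).
$$

Suppose $B>8\delta+16\delta\ln(40n)$. By averaging, some index $(i,\sigma)$ has $\phi(x^l)_{(i,\sigma)}>B/2$ for at least $0.9k$ colors $l$. Put $m=\sqrt{\deg(i)/k}$ and $e_l=\sqrt{h_{il}}-m$. Then $|e_l|\le B$, $e_l\ge-m$, and
$$
\sum_le_l(2m+e_l)=\sum_lh_{il}-\deg(i)=0 .
$$

If $\sigma=1$, at least $0.9k$ terms exceed $Bm$ and the others are at least $-2Bm$. The sum is then positive.

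If $\sigma=-1$, then $B<2m$. At least $0.9k$ terms are below $-Bm/2$ and the others are at most $4Bm$. The sum is then negative.

Both cases are impossible, so $B=O(\delta L)$. ∎

### 3.4 Proof of Theorem 2(a)

A partition with envy $r'$ has $\deg(i)\le ku_i(X)+kr'$ for all $i$, so it lies in the $(k,kr')$-core. It remains to bound the envy.

Put $D=\Delta/k$. If $D<s^{3/4}$, then $\sqrt D\le s^{3/10}D^{1/10}$ and Theorem 1 suffices. Otherwise, set
$$
T=\lceil200L\,s^{3/5}D^{1/5}\rceil\ge200L\,s^{3/4},\qquad
R=C_0\sqrt{TL},\qquad d=(4T+1)k,
$$
where $C_0$ is a large absolute constant. Then $R=O(r)$, and the bound on $v$ in Lemma 7 is at most $24Tk$.

**The improvement step.** For $x\in P$, define the regret $q_{ij}=\max_lh_{il}(x)-h_{ij}(x)$. Remove from each entry $x_{ij}$ the fraction $\min\{1,(q_{ij}-R)_+\}$ of its mass. Redistribute the mass removed from row $i$ within that row, in proportion to the weights $(1-q_{il})_+$. These weights sum to at least $1$.

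Write the result as $x+w\in P$. It is supported on entries with $q_{ij}\le R+1$. Mass moves from regret at least $R$ to regret at most $1$, so
$$
\langle h(x),w\rangle\ge\tfrac{R-1}{2}\,\|w\|_1 .
$$
We cap the step by setting
$$
z(x)=\frac{w}{\max\{1,\ 4\|w\|_1/(kR)\}}.
$$
Call $x$ *quiet* if $\|w\|_1\le kR/4$, in which case $z(x)=w$. The map $x\mapsto x+z(x)$ from $P$ to $P$ is continuous, semialgebraic and equivariant.

**Selecting a run.** Let $\bar x$ have all entries $1/k$. Apply Lemma 7 to the constant family $\bar x$ to get a family $x_0$. For $0\le t<T$, put $y_t=x_t+z(x_t)$, and apply Lemma 7 to $y_t$ to get $x_{t+1}$.

By Fact B, there is $\theta\in\Omega_d$ at which the following $4T+1$ vectors are all level:

- for each $t<T$, the vector $(v_j(x_t))_j$, the vector $(\|z(x_t)^j\|_1)_j$, and the vector of column sums of $y_t$;
- the vector of column sums of $x_T$;
- the $T$ maps of Lemma 8, evaluated at $x_T$.

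From now on, evaluate everything at this $\theta$. For all $t<T$ and all $j$ we have
$$
v_j(x_t)\le24T,\qquad \|z(x_t)^j\|_1\le R/4,\qquad v_j(y_t)\le24T+R/4. \tag{3}
$$
The last bound uses $|v_j(x+z)-v_j(x)|\le\|z^j\|_1$.

**Some $x_t$ with $t<T$ is quiet.** If $x_t$ is not quiet, then $z=z(x_t)$ has $\|z^j\|_1=R/4$ for every $j$. Using (3) and $|\langle z^j,Az^j\rangle|\le\|z^j\|_1^2$, we obtain
$$
\Phi(y_t)-\Phi(x_t)\ge\frac{kR}4\Big(\frac{R-1}2-\frac R8-\frac92\sqrt{24T+R/4+1}\Big)\ge\frac{kR^2}{16}
$$
for large $C_0$. So if no $x_t$ with $t<T$ is quiet, then
$$
\Phi(x_T)-\Phi(\bar x)\ge\frac{TkR^2}{16}-(T+1)\ge\frac{C_0^2}{32}\,kT^2L. \tag{4}
$$

On the other hand, Lemma 8 gives $h_{ij}(x_T)\le\deg(i)/k+2B\sqrt D+B^2$ with $B=O(L^2\sqrt{s/T})$. Hence
$$
\Phi(x_T)\le\frac{|E|}k+\frac{ks}2\big(2B\sqrt D+B^2\big),
\qquad\text{while}\qquad
\Phi(\bar x)\ge\frac{|E|}k-3k(s+1)^{3/2}.
$$
Since $T^{5/2}\ge Ls^{3/2}D^{1/2}$ and $T\ge Ls^{3/4}$, it follows that
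$$
\Phi(x_T)-\Phi(\bar x)\le k\cdot O\Big(\frac{L^2s^{3/2}D^{1/2}}{T^{1/2}}+\frac{L^4s^2}T+s^{3/2}\Big)=O(kT^2L).
$$
The implied constant does not depend on $C_0$. This contradicts (4) for large $C_0$.

**Rounding.** Let $x_t$ be quiet, and put $y=y_t$. All column sums of $y$ equal $s$. By (3), $|h_{ij}(y)-h_{ij}(x_t)|\le R/4$ for all $i,j$. Therefore
$$
y_{ij}>0\quad\Longrightarrow\quad\max_lh_{il}(y)-h_{ij}(y)\le R+1+R/2\le2R. \tag{5}
$$

Round $y$ to a balanced partition $X$ using Fact C. Fix $i$ and $j$. Among the neighbors $i'$ of $i$ with $y_{i'j}\le\frac12$, count those in $X_j$. Among the other neighbors, count those outside $X_j$. Each count has mean at most $2v_j(y)=O(T)$. The Chernoff bounds and a union bound give an outcome with
$$
|u_i(X_j)-h_{ij}(y)|=O(\sqrt{TL})\qquad\text{for all }i,j .
$$
Each vertex $i$ is placed in a part $j$ with $y_{ij}>0$. By (5), the envy is $O(R)=O(r)$. ∎

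### 3.5 Proof of Theorem 2(b)

Since $r\ge(1+(\Delta/k)^{2/5})\ln n$, the envy in Theorem 1 is $O(r^2)$. This settles the case $r\le k^{3/2}$, so assume $r>k^{3/2}$.

Put $\Theta=C_1k^{3/2}r$ for a large constant $C_1$, and let $U$ be the set of vertices of degree at most $\Theta$. Note that $\sqrt\Theta\le\sqrt{C_1}\,r$.

Partition $G-U$ using part (a). If it has no edges or fewer than $k$ vertices, any balanced partition will do. Partition $U$ using Lemma 5 with two collections of sets:

- the sets $N^+(i)$ of the graph $G[U]$, with the tolerances from Section 2;
- the sets $N(i)\cap U$ for all $i\in V$, with tolerance $\sqrt{2\Theta/c}$.

Each vertex of $U$ lies in at most $\Theta$ sets of the second kind, so (1) holds. The conclusion of Lemma 5 is unaffected by relabeling parts, so we can merge the two partitions into a balanced partition $X$ of $V$.

Vertices of $U$ have envy at most $\Theta$. A vertex $i\notin U$ has envy $O(r+\sqrt\Theta)=O(\sqrt{C_1}\,r)$. For large $C_1$ this is at most $C_1r/2\le\deg(i)/(2k^{3/2})$. Thus $X$ has envy $O(k^{3/2}r)$.

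By (2), every $i\notin U$ satisfies $(k+\sqrt k)u_i(X)\ge\deg(i)$, so every blocking set lies inside $U$. The first-vertex argument of Section 2, applied to $G[U]$, excludes such sets with additive term $O(k^{3/2}\ln k)$. ∎

## 4. Proof of Theorem 3

For $x\in\{\pm1\}^V$, write $x(S)=\sum_{i\in S}x_i$.

**The graph.** Let $t\ge2$ be a power of two. Let $H$ be a $t\times t$ Hadamard matrix whose columns are indexed by a set $Q$ of $t$ vertices. Let $S_1,\dots,S_{2t}\subseteq Q$ be the positive and negative supports of its rows. Every sign vector $x$ on $Q$ satisfies
$$
\sum_ax(S_a)^2\ge\tfrac12\|Hx\|_2^2=t^2/2. \tag{6}
$$

Put $N=8t$, and add disjoint classes of vertices $C_1,\dots,C_N$ with $|C_\ell|=8t\ell$. Set $M_{4a-2}=M_{4a-1}=S_a$, and let all other $M_\ell$ be empty. The edges are exactly the following:

- The union of the odd-indexed classes is a clique.
- For odd $\ell$ and even $m>\ell$, the class $C_\ell$ is completely joined to $C_m$.
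- The class $C_\ell$ is completely joined to $M_\ell$ if $\ell$ is even, and to $Q\setminus M_\ell$ if $\ell$ is odd.

The number of vertices $n$ is even and of order $t^3$.

Encode a bisection by $x\in\{\pm1\}^V$ with $x(V)=0$. Let $r$ now denote its envy, so that $x_i\,x(N(i))\ge-r$ for all $i$. We show that $r=\Omega(\sqrt t)$. We may assume $r\le t-1$.

Put $z_\ell=x(C_\ell)$ and $w_\ell=z_\ell+w_{\ell-2}$, with $w_0=w_{-1}=0$. Using $x(V)=0$, for $i\in C_\ell$ we have
$$
x(N(i))=\begin{cases}w_{\ell-1}+x(M_\ell),&\ell\text{ even},\\ -w_{\ell-1}-x(M_\ell)-x_i,&\ell\text{ odd}.\end{cases} \tag{7}
$$
In particular,
$$
|w_{\ell-1}|>2t\quad\Longrightarrow\quad z_\ell=(-1)^\ell\operatorname{sgn}(w_{\ell-1})\cdot8t\ell. \tag{8}
$$

**Every class meets both parts.** Suppose $|w_\ell|>2t$ for some $\ell<N$, and take the least such $\ell$. Then $|w_\ell|\le8t\ell+2t$. We claim that for $\ell<m\le N$,
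$$
2t<|w_m|\le8tm+2t\qquad\text{and}\qquad\operatorname{sgn}w_m=(-1)^m\operatorname{sgn}w_{m-1}.
$$

We argue by induction on $m$. By (8), $|z_m|=8tm$, whereas $|w_{m-2}|\le8t(m-2)+2t$. So $w_m$ has the sign of $z_m$, and $|w_m|>2t$. For the upper bound, either $m=\ell+1$ and $|w_{m-2}|\le2t$, or the sign rule at $m-1$ and $m$ shows that $w_{m-2}$ and $z_m$ have opposite signs. This proves the claim.

Since $N$ is even, $w_N$ and $w_{N-1}$ have the same sign. Hence $|w_N+w_{N-1}|>4t$, contradicting $w_N+w_{N-1}=-x(Q)$.

Therefore $|w_\ell|\le2t$ for all $\ell<N$, and $|w_N|\le3t$. It follows that $|z_\ell|\le5t<|C_\ell|$, so every class meets both parts.

**Some vertex of $Q$ has large envy.** Applying (7) to a vertex of each sign in $C_\ell$ gives
$$
|w_{\ell-1}+x(M_\ell)|\le r\qquad\text{for all }\ell .
$$
So $w_{4a-4}$ and $w_{4a-1}$ are within $r$ of $0$, while $w_{4a-3}$ and $w_{4a-2}$ are within $r$ of $-x(S_a)$. Consequently $|w_{N-1}|\le r$, and $z_{4a-2}-z_{4a-1}$ is within $4r$ of $-2x(S_a)$. Summing the envy inequalities over $Q$ gives
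$$
\begin{aligned}
-tr\le\sum_{i\in Q}x_i\,x(N(i))
&=x(Q)\,w_{N-1}+\sum_ax(S_a)(z_{4a-2}-z_{4a-1})\\
&\le tr+\sum_a\big(4r|x(S_a)|-2x(S_a)^2\big)\\
&\le tr+\sum_a\big(4r^2-x(S_a)^2\big)\\
&\le tr+8tr^2-t^2/2,
\end{aligned}
$$
where the last step uses (6). Thus $t\le16r^2+4r$, and $r=\Omega(\sqrt t)=\Omega(n^{1/6})$. ∎
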